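\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp complexity asymptotics for Gaussian random fields\\ with isotropic increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
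We count the critical points of $X_N+V_N$ on $\R^N$, where $X_N$ is a Gaussian field with isotropic increments and $V_N$ is a deterministic potential. For $V_N(x)=\frac\mu2\|x\|^2$, Auffinger and Zeng found the exponential rate of the mean number of critical points in a shell with critical values in an open set. We find this mean up to a factor $1+o(1)$ whenever the rate is nonnegative, and for every shell and open set in the phase with exponentially many critical points. We also obtain sharp asymptotics for the intensity of critical points for potentials without any symmetry. The main tool is an exact formula for the mean absolute determinant of a GOE matrix plus an arbitrary symmetric matrix, which yields its asymptotics, constant included, in the bulk of the spectrum.
\end{abstract}

\section{Introduction}

This paper concerns the mean number of critical points of high dimensional Gaussian fields with isotropic increments. Our aim is to determine the mean itself, and not only the leading term of its logarithm.

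We work with the Hamiltonian
\[
H_N(x)=X_N(x)+V_N(x),\qquad x\in\R^N,
\]
where $V_N$ is a deterministic $C^3$ function and $X_N$ is a centered Gaussian field with
\[
\E[(X_N(x)-X_N(y))^2]=ND\big(\|x-y\|^2/N\big).
\]
By results of Schoenberg and Yaglom (see \cite[Section 1]{AZ}), the structure functions $D$ that are admissible in all dimensions are those of the form
\begin{equation}\label{eq:D}
D(r)=c_0r+\int_{(0,\infty)}(1-e^{-r\ell})\,\nu(\mathrm d\ell),\qquad c_0\ge0,
\end{equation}
with $\nu$ a positive measure. The classical choice of potential is $V_N(x)=\frac\mu2\|x\|^2$.

\subsection{Previous results}

For isotropic fields and the classical potential, Fyodorov \cite{Fy04} computed the exponential rate of the mean total number of critical points. The prefactor can be found in \cite{Fy15}. Auffinger and Zeng \cite{AZ} treated fields with isotropic increments. Their main result, \cite[Theorem 1.2]{AZ}, gives the exponential rate when the location is restricted to a shell and the critical value to an open set. It requires a technical condition on $D$, their Assumption IV, which Xu, Yang and Zeng \cite{XYZ} showed to be unnecessary. Critical points of given index are studied in \cite{AZ22}, and the phase with a single critical point in \cite{XZ}.

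Ben Arous, Bourgade and McKenna \cite{BBM1,BBM2} obtained the exponential rate of the mean absolute determinant for many matrix models, including deformations of the Gaussian Orthogonal Ensemble (GOE). They deduced the total complexity of an isotropic field in an anisotropic quadratic well, and located the threshold at which it vanishes.

Finer asymptotics are available in some related models; see \cite{ABL,BCNS,BCG}. In the landscape results of this kind that we know, either the Hessian is a scalar shift of a GOE matrix, or zero lies outside the bulk of its spectrum. Neither holds here. Prescribing the critical value adds a rank one term to the Hessian, a general potential adds a term of full rank, and in the complex phase zero lies in the bulk at the critical points that dominate the mean.

\subsection{Main results}

For Borel sets $B_N\subset\R^N$ and $E\subset\R$, let
\[
\Crt_N(E,B_N)=\#\{x\in B_N:\nabla H_N(x)=0,\ H_N(x)/N\in E\}.
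\]
The first two assumptions of \cite{AZ} are in force throughout.

\medskip\noindent\textbf{Assumption I} (Smoothness). $0<|D^{(4)}(0)|<\infty$.

\medskip\noindent\textbf{Assumption II} (Pinning). $X_N(0)=0$.

\medskip
We write $\av{\cdot}=\frac1N\operatorname{tr}$, identify a scalar with the corresponding multiple of the identity, and set
\[
J=\sqrt{-2D''(0)},\qquad A=A(x)=\nabla^2V_N(x)/J.
\]
We begin with the total number of critical points, for which the formulas are simplest.

\begin{theorem}\label{th:total}
Fix $\delta>0$ and suppose that $\delta\le A(x)\le\delta^{-1}$ for all $x$ and $N$. Let $B_N$ be any Borel sets, and let $\mathsf p_N$ be the mass of $\nabla V_N(B_N)$ under the Gaussian law $\mathcal N(0,D'(0)I_N)$.
\begin{enumerate}
\item[(a)] If $\av{A(x)^{-2}}\le1-\delta$ for all $x$, then $\E\Crt_N(\R,B_N)=(1+o(1))\mathsf p_N$. In particular, $\E\Crt_N(\R,\R^N)\to1$.
\item[(b)] Suppose that $A$ does not depend on $x$ and $\av{A^{-2}}\ge1+\delta$. Define $q>0$ by $\av{(A^2+q^2)^{-1}}=1$, and put $\tau=\av{(A-iq)^{-2}}$. Then
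\[
\E\Crt_N(\R,B_N)=(1+o(1))\sqrt{\frac{8N}\pi}\;q\,\Big(\Re\frac1{1-\tau}\Big)^{-1/2}\det(1+q^2A^{-2})^{1/2}e^{-Nq^2/2}\,\mathsf p_N .
\]
\end{enumerate}
\end{theorem}

For quadratic potentials, the exponential rate and the threshold $\av{A^{-2}}=1$ are those of \cite{BBM2}.

Next we prescribe the critical value. For $x\ne0$ and $u\in\R$, put $r=\|x\|^2/N$, $e=x/\|x\|$, and
\begin{gather*}
\Delta=D(r)-\frac{rD'(r)^2}{D'(0)},\qquad a=\frac{2rD''(r)}{J\sqrt\Delta},\qquad b=\frac{D'(r)-D'(0)}{J\sqrt\Delta},\\
\gamma=\sqrt{1-b^2-a^2/2},\qquad v=\frac1{\sqrt\Delta}\Big(u-\frac{V_N(x)}N+\frac{D'(r)\,x\cdot\nabla V_N(x)}{ND'(0)}\Big).
\end{gather*}
We always have $\Delta>0$, $\gamma>0$ and $b^2\le\frac12$ (Lemma \ref{le:gamma}). Define
\begin{equation}\label{eq:phi}
\phi_*=\min_{\lambda\in\R}\max_{q\ge0}\Big\{\frac12\big\langle\log((A+b\lambda)^2+q^2)\big\rangle-\frac{q^2}2+\frac{\lambda^2}2-\lambda v\Big\}.
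\end{equation}
The optimal pair is unique, and we denote it again by $(\lambda,q)$. Set
\[
M=(A+b\lambda-iq)^{-1},\qquad m=\av M,\qquad \tau=\av{M^2},\qquad |M|^2=M\bar M.
\]

\begin{theorem}\label{th:general}
For all Borel sets $E$ and $B_N$ we have $\E\Crt_N(E,B_N)=\int_{B_N}\int_E\cK_N(x,u)\dd u\dd x$, where
\begin{equation}\label{eq:K}
\cK_N(x,u)=\Big(\frac{J^2}{2\pi D'(0)}\Big)^{N/2}\sqrt{\frac N{2\pi\Delta}}\,\exp\Big(N\phi_*-\frac{\|\nabla V_N(x)\|^2}{2D'(0)}\Big)P_N
\end{equation}
and $P_N=P_N(x,u)$ has the following properties.
\begin{enumerate}
\item[(a)] There are absolute constants $c,C>0$ such that
\[
c\,\gamma\,N^{-3}(1+\|A\|+|v|)^{-3}\le P_N\le CN^{5/2}(1+|v|).
\]
\item[(b)] If $\|A\|,|v|\le\delta^{-1}$ and $q\ge\delta$, then
\[
P_N=(1+o(1))\sqrt{\frac{8N}\pi}\;q\,\big|1+a\lambda\,e^\T Me\big|\Big(\Re\frac{1-b^2\tau}{1-\tau}\Big)^{-1/2}.
\]
\item[(c)] If $\|A\|,|v|,\|M\|\le\delta^{-1}$ and $\av{|M|^2}\le1-\delta$, then $q=0$ and
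\[
P_N=\big|1+a\lambda\,e^\T Me\big|\,(1-b^2\tau)^{-1/2}+o(1).
\]
\end{enumerate}
For fixed $\delta>0$, the error terms are uniform in $x$, $u$, $V_N$ and $D$.
\end{theorem}

In the setting of \cite[Theorem 1.2]{AZ} these formulas become elementary, and we can also cover the transition between (b) and (c). Let $V_N(x)=\frac\mu2\|x\|^2$, $\rho=\sqrt r$ and $\beta=\mu/J+bv$. All quantities now depend only on $(\rho,u)$. We have $\lambda=v-b\Re m$ and
\begin{equation}\label{eq:explicit}
\begin{aligned}
&t=\frac\beta{1+b^2}, && m=t+i\sqrt{1-t^2}, && \phi_*=\frac{(1+b^2)t^2-1-v^2}2, &&\text{if }|\beta|\le1+b^2,\\
&t+\frac{b^2}t=\beta,\ |t|>1, && m=\frac1t, && \phi_*=\log|t|+\frac{b^2}{2t^2}-\frac{v^2}2, &&\text{if }|\beta|>1+b^2.
\end{aligned}
\end{equation}
Let $W$ be an $N\times N$ GOE matrix with $\E W_{ij}^2=(1+\delta_{ij})/N$, and let $\mathsf g$ be an independent standard Gaussian variable. Define
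\begin{align*}
\Sigma(\rho,u)&=\frac12+\log\frac{J\rho}{\sqrt{D'(0)}}-\frac{\mu^2\rho^2}{2D'(0)}+\phi_*,\\
\Pi_N(\rho,u)&=e^{-N(\phi_*+v^2/2)}\,\E\Big|\det\Big(W+\beta+\sqrt{(1-b^2)/N}\,\mathsf g\Big)\Big|.
\end{align*}
The factor $\Pi_N$ is a Gaussian average of the GOE density of states; see \eqref{eq:Pirho}. With $\varsigma^2=(1-b^2)/(1+b^2)$, it satisfies, locally uniformly in each regime,
\begin{equation}\label{eq:Pi}
\Pi_N\sim\begin{cases}
4\sqrt{\dfrac{N(1-t^2)}{\pi(1+b^2)}},&|t|<1,\\[3mm]
\dfrac{4N^{1/4}e^{\min(\zeta,0)^2/\varsigma^2}}{\sqrt{\pi(1+b^2)}}\,\E\big(2\zeta+\sqrt2\,\varsigma\,\mathsf g\big)_+^{1/2},&\dfrac{|\beta|}{1+b^2}=1-\dfrac\zeta{\sqrt N},\\[3mm]
(1-b^2/t^2)^{-1/2},&|t|>1.
\end{cases}
\end{equation}
Write $B_N(R_1,R_2)=\{x:R_1<\|x\|/\sqrt N<R_2\}$.

\begin{theorem}\label{th:shell}
Let $V_N(x)=\frac\mu2\|x\|^2$, $0\le R_1<R_2\le\infty$ and $|\mu|+1/R_2>0$. Let $E\subset\R$ be open and nonempty, and let $\Sigma_*$ be the supremum of $\Sigma$ over $F=(R_1,R_2)\times E$.
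\begin{enumerate}
\item[(a)] If $|\mu|\le\frac32J$ or $\Sigma_*\ge0$, then
\begin{equation}\label{eq:main}
\E\Crt_N(E,B_N(R_1,R_2))=(1+o(1))\,\frac N{\pi\sqrt2}\int_{R_1}^{R_2}\!\!\int_E\frac{|1+a\lambda m|}{\rho\sqrt\Delta}\,\Pi_N\,e^{N\Sigma(\rho,u)}\dd u\dd\rho.
\end{equation}
More generally, \eqref{eq:main} holds if $1+a\lambda m\neq0$ at every maximizer of $\Sigma$ in $\bar F$.
\item[(b)] In all cases, $\log\E\Crt_N(E,B_N(R_1,R_2))=N\Sigma_*+o(N)$. The error is $O(\log N)$ if $E$ is a finite union of intervals.
\end{enumerate}
\end{theorem}

The number $\Sigma_*$ is the limit in \cite[Theorem 1.2]{AZ}, with the supremum over their variable $y$ carried out. The complex phase is $|\mu|<J$, so (a) covers all of it. Example \ref{ex} evaluates the integral in \eqref{eq:main} for sublevel sets.

\begin{remark}
In two situations we determine the mean only up to powers of $N$. One is that of a general potential outside the regimes (b) and (c) of Theorem \ref{th:general}. The other is the case left out of Theorem \ref{th:shell}(a), in which the mean is exponentially small. All our results concern the mean, and we make no claim about the typical number of critical points in the complex phase.
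\end{remark}

The three theorems rest on a result about random determinants. For a real symmetric $N\times N$ matrix $A$, let $m=m(A)$ be the unique solution of
\begin{equation}\label{eq:m}
m=\av{(A-m)^{-1}},\qquad \Im m\ge0,\qquad\av{|A-m|^{-2}}\le1.
\end{equation}
In this context we put $q=\Im m$, $M=(A-m)^{-1}$, $\tau=\av{M^2}$, and
\[
\Psi(A)=\av{\log|A-m|}+\tfrac12\Re (m^2),\qquad \cZ(A)=\E|\det(A+W)|.
\]
If $\varrho_A$ is the density of the free convolution of the spectral measure of $A$ with the semicircle law, then subordination \cite{Bi} gives $q=\pi\varrho_A(0)$ and $\Psi(A)=\int\log|x|\,\varrho_A(x)\dd x$. We shall not need this interpretation.

\begin{theorem}\label{th:det}
The following hold, with absolute constants in (a), and uniformly in $A$ for fixed $\delta>0$ in (b) and (c).
\begin{enumerate}
\item[(a)] For every $A$, \ $cN^{-2}(1+\|A\|)^{-2}\le e^{-N\Psi(A)}\cZ(A)\le CN^{3/2}$.
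\item[(b)] If $\|A\|\le\delta^{-1}$ and $q\ge\delta$, then $\cZ(A)=(1+o(1))\sqrt{8N/\pi}\;q\,e^{N\Psi(A)}$.
\item[(c)] If $\|A\|,\|M\|\le\delta^{-1}$ and $\av{|M|^2}\le1-\delta$, then $\cZ(A)=(1+o(1))(1-\tau)^{-1/2}e^{N\Psi(A)}$.
\end{enumerate}
\end{theorem}

This sharpens the estimate $\log\cZ(A)=N\Psi(A)+o(N)$ of \cite{BBM1,BBM2}. To prove it, we write $|\det|$ as $\det^2/|\det|$ and the denominator as a Gaussian integral, an idea that goes back to the supersymmetric computation in \cite{Fy04}. We read the integration variable as the null vector of a matrix with one more row and column. This leaves only mean squares of determinants, which a known duality \cite{BH,De} reduces to double integrals. The result is an exact formula to which Laplace's method applies. To pass to critical points we condition the Hessian as in \cite[Section 3]{AZ}.

Section \ref{se:pre} derives the exact formula, and Section \ref{se:det} proves Theorem \ref{th:det}. Theorems \ref{th:total} and \ref{th:general} are proved in Section \ref{se:cond}, and Theorem \ref{th:shell} in Section \ref{se:shell}. The appendix contains two auxiliary computations.

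\section{Preliminary facts and an exact formula}\label{se:pre}

The letters $c,C$ denote positive constants whose values may change. They may depend on $\delta$ when $\delta$ is present. For a real symmetric $N\times N$ matrix $A$, set
\[
\psi(z)=\av{\log|A-z|}+\tfrac12\Re (z^2),\qquad L(s)=L_A(s)=\max_{\eta\ge0}\psi(s+i\eta).
\]
The next lemma collects facts that are essentially contained in \cite{Bi}.

\begin{lemma}\label{le:saddle}
\begin{enumerate}
\item[(i)] The maximum defining $L(s)$ is attained at a unique point $\eta(s)\in[0,1]$. It is characterized by $\av{|A-s-i\eta|^{-2}}\le1$, with equality if $\eta>0$.
\item[(ii)] Let $M_s=(A-s-i\eta(s))^{-1}$. The function $L$ is convex and $C^1$, with $L'(s)=s-\Re\av{M_s}$ and $|L'(s)-s|\le1$.
\item[(iii)] The system \eqref{eq:m} has a unique solution $m=p+iq$. Moreover $|m|\le1$, $q=\eta(p)$ and $\Psi(A)=L(p)=\min L$.
\item[(iv)] The map $y\mapsto\Psi(A+y)$ is $1$-Lipschitz on $\R$, the map $y\mapsto\Psi(A+y)-y^2/2$ is concave, and $\Psi(A+y)\le\Psi(A)+py+y^2/2$.
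\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $\eta^2$, $\psi(s+i\eta)$ is strictly concave with derivative $\frac12(\av{|A-s-i\eta|^{-2}}-1)$. This gives (i), and shows that $\eta(s)$ is continuous and $\|M_s\|\le\sqrt N$. The envelope theorem gives the formula for $L'$, and $|\av{M_s}|\le1$ by the Cauchy--Schwarz inequality. At each $s$, the function $\psi(\cdot+i\eta(s))$ touches $L$ from below and has second derivative $1-\Re\av{M_s^2}\ge0$ there. Hence $L$ is convex.

Since $\Im\av{(A-z)^{-1}}=\Im z\,\av{|A-z|^{-2}}$, the point $p+iq$ solves \eqref{eq:m} if and only if $q=\eta(p)$ and $L'(p)=0$. Such a point exists by (ii). If $m\ne m'$ were two solutions, subtracting their equations would give $\av{(A-m)^{-1}(A-m')^{-1}}=1$. Equality in the Cauchy--Schwarz inequality would force $m'=\bar m$, which is impossible for distinct points of the closed upper half plane. This proves (iii).

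Finally, $L_{A+y}(s+y)=L_A(s)+sy+y^2/2$, so $\Psi(A+y)=y^2/2+\min_s[L_A(s)+sy]$. This gives the concavity and the inequality in (iv). Applying that inequality at every base point, with $|p|\le1$, gives the Lipschitz bound.
\end{proof}

In the rest of this section, $W_d$ denotes a $d\times d$ GOE matrix with entry variances $(1+\delta_{ij})/N$, so that $W=W_N$. For a polynomial $P(z_1,z_2)$, define
\begin{equation}\label{eq:cE}
\cE[P]=\frac{N^3}{24\pi}\iint_{\R^2}(z_1-z_2)^4e^{N(z_1^2+z_2^2)/2}P(z_1,z_2)\dd\eta_1\dd\eta_2,\qquad z_k=p+i\eta_k.
\end{equation}
By Cauchy's theorem this does not depend on $p\in\R$, and $\cE[1]=1$. The following duality is known \cite{BH,De}. A short proof is given in the appendix.

\begin{lemma}\label{le:dual}
For every real symmetric $d\times d$ matrix $B$, \ $\E\det(B+W_d)^2=\cE[\det(B-z_1)\det(B-z_2)]$.
\end{lemma}

The next lemma raises the power of the determinant by one. Let $A$ be symmetric of size $d$. For $h\in\R$ and $\xi\in\R^d$ with $\|\xi\|<1$, put
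\[
w=1-\|\xi\|^2,\qquad n=(\sqrt w,\xi)\in\R^{d+1},\qquad\tilde A=\operatorname{diag}(h,A).
\]
Let $B_{h,\xi}$ be the compression of $\tilde A$ to $n^\perp$. Let $\varphi(h,\xi)$ be the density at $0$ of the vector $(\tilde A+W_{d+1})n$, which is Gaussian with mean $\tilde An$ and covariance $(I+nn^\T)/N$. Writing the part of the noise with covariance $nn^\T/N$ as $-sn$, we find
\begin{equation}\label{eq:varphi}
\varphi(h,\xi)=\Big(\frac N{2\pi}\Big)^{(d+2)/2}\int_\R\exp\Big(-\frac N2\big[s^2+w(h-s)^2+\|(A-s)\xi\|^2\big]\Big)\dd s.
\end{equation}

\begin{lemma}\label{le:border}
Write $W_{d+1}=\begin{pmatrix}g_0&g^\T\\ g&W_d\end{pmatrix}$ and $H=A+W_d$. For $k\in\{1,2\}$ and measurable $f\ge0$,
\[
\E\big[|\det H|^{k-1}f(g^\T H^{-1}g-g_0)\big]=\int_\R\int_{\|\xi\|<1}f(h)\,w^{k-1/2}\varphi(h,\xi)\,\E|\det(B_{h,\xi}+W_d)|^k\dd\xi\dd h.
\]
\end{lemma}

\begin{proof}
Condition on $H$, which is almost surely invertible, and substitute $g=-Hx$, $g_0=x^\T Hx-h$. The Jacobian of $(h,x)\mapsto(g_0,g)$ is $|\det H|$, and $g^\T H^{-1}g-g_0=h$. Let $\tilde H=\tilde A+W_{d+1}$ and
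\[
U=\tilde H\binom1x=\binom{h+g_0+g\cdot x}{g+Hx}.
\]
The density of $(g_0,g)$ at the substituted point is the conditional density of $U$ at $0$ given $H$. By Bayes' formula, the left side of the lemma equals
\[
\int_\R\int_{\R^d}f(h)\,p_U(0)\,\E\big[|\det H|^k\,\big|\,U=0\big]\dd x\dd h,
\]
where $p_U$ is the density of $U$. Now put $x=\xi/\sqrt w$. Then $\mathrm dx=w^{-d/2-1}\mathrm d\xi$, $U=\tilde Hn/\sqrt w$ and $p_U(0)=w^{(d+1)/2}\varphi(h,\xi)$.

Let $H'$ be the compression of $\tilde H$ to $n^\perp$. If $\tilde Hn=0$, the adjugate of $\tilde H$ is $\det(H')nn^\T$, and its corner entry gives $\det H=w\det H'$. By orthogonal invariance, $H'$ is independent of $\tilde Hn$ and has the law of $B_{h,\xi}+W_d$. Collecting the powers of $w$ finishes the proof.
\end{proof}

Take $d=N$. Let $\E_s$ denote expectation over a centered Gaussian vector $\xi\in\R^N$ with covariance $|M_s|^2/N$, and keep the notation $w=1-\|\xi\|^2$. Comparing densities, we see that for any function $f$,
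\begin{equation}\label{eq:gauss}
\Big(\frac N{2\pi}\Big)^{N/2}\int_{\|\xi\|<1}e^{-\frac N2[s^2+\|(A-s)\xi\|^2]}f(\xi)\dd\xi=e^{-NL(s)}\,\E_s\big[f(\xi)e^{-N\eta(s)^2w/2};\,w>0\big].
\end{equation}

\begin{proposition}\label{pr:exact}
Let $G_k=\xi^\T(A-z_k)^{-1}\xi$ and
\[
R(z_1,z_2)=w\prod_{k=1}^2\big(w+(s-z_k)G_k\big)+\frac{G_1G_2}N,\qquad \Phi(s,\xi)=\cE\big[\det(A-z_1)\det(A-z_2)R\big].
\]
Then
\begin{equation}\label{eq:exact}
\cZ(A)=\sqrt{\frac N{2\pi}}\int_\R e^{-NL(s)}\,\E_s\big[\Phi(s,\xi)e^{-N\eta(s)^2w/2};\,w>0\big]\dd s.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:border} with $k=2$ and $f=1$, and then Lemma \ref{le:dual}. We have
\[
\det(B_{h,\xi}-z_k)=n^\T\operatorname{adj}(\tilde A-z_k)n=\det(A-z_k)\big(w+(h-z_k)G_k\big).
\]
By \eqref{eq:varphi}, the integral over $h$ is Gaussian with mean $s$ and variance $1/(Nw)$, and
\[
w^{3/2}\sqrt{\frac N{2\pi}}\int_\R e^{-Nw(h-s)^2/2}\prod_{k=1}^2\big(w+(h-z_k)G_k\big)\dd h=R(z_1,z_2).
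\]
Now use \eqref{eq:gauss}.
\end{proof}

\section{Proof of Theorem \ref{th:det}}\label{se:det}

In this section $m=p+iq$ solves \eqref{eq:m}, $\Psi=\Psi(A)$, and we use this value of $p$ in \eqref{eq:cE}.

\subsection{Upper and lower bounds}

We first record a bound for rank one perturbations. Let $e$ be a unit vector and let $H_e$ be the compression of $A+W$ to $e^\perp$. The determinant of $A+W$ is affine in $e^\T We$ with slope $\det H_e$. Integrating over this entry gives $\cZ(A)\ge\frac2{\sqrt{\pi N}}\E|\det H_e|$. Therefore
\begin{equation}\label{eq:rank1}
\cZ(A+\theta ee^\T)\le\cZ(A)+|\theta|\,\E|\det H_e|\le(1+|\theta|\sqrt N)\,\cZ(A).
\end{equation}

\begin{proof}[Proof of (a)]
By Lemma \ref{le:saddle}, $\psi(p+i\eta)\le\Psi$ for all $\eta$. Since $\partial_\eta\psi\le1/\eta-\eta$ for $\eta>0$, we also have
\begin{equation}\label{eq:far}
\psi(p+i\eta)\le\Psi+\log|\eta|-(\eta^2-1)/2,\qquad|\eta|\ge1.
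\end{equation}
Lemma \ref{le:dual} then gives $\cZ(A)^2\le\E\det(A+W)^2\le CN^3e^{2N\Psi}$.

For the lower bound, Lemma \ref{le:border} with $k=1$ and $f=1$ gives
\[
1=\int_\R\int_{\|\xi\|<1}w^{1/2}\varphi(h,\xi)\,\cZ(B_{h,\xi})\dd\xi\dd h.
\]
Let $e=\xi/\|\xi\|$. Identify $\R^N$ with $n^\perp$ by fixing $e^\perp$ and sending $e$ to $(-\|\xi\|,\sqrt w\,e)$. Then $B_{h,\xi}=SAS+h(1-w)ee^\T$ with $S=I-(1-\sqrt w)ee^\T$. The matrix $SAS-A$ has rank at most two and norm at most $2\|A\|$. Three applications of \eqref{eq:rank1} yield
\[
\cZ(B_{h,\xi})\le CN^{3/2}(1+\|A\|)^2(1+|h|)\,\cZ(A).
\]
We integrate over $h$ using \eqref{eq:varphi}, and then apply \eqref{eq:gauss}:
\[
1\le CN^2(1+\|A\|)^2\cZ(A)\int_\R e^{-NL(s)}\,\E_s\big[1+|s|+(Nw)^{-1/2};\,w>0\big]\dd s.
\]
In polar coordinates, $\log\|\xi\|^2$ is the sum of $\log\chi_N^2$ and an independent variable. Its density is thus at most $C\sqrt N$, so $\E_s[(Nw)^{-1/2};w>0]\le C$. By Lemma \ref{le:saddle}(ii), $L(s)\ge\Psi+(|s|-1)_+^2/2$. Hence the last integral is at most $Ce^{-N\Psi}$.
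\end{proof}

\subsection{Sharp asymptotics}

We call $A$ \emph{$\delta$-regular} if it satisfies the hypotheses of (b) or (c). In both cases $\|M\|\le\delta^{-1}$. In case (c) we have $q=0$ and $1-\tau\ge\delta$. In case (b) we have $\av{|M|^2}=1$ and $M-\bar M=2iq|M|^2$. With $\kappa=\av{|M|^4}\ge1$, this gives
\begin{equation}\label{eq:tau}
1-\tau=-2iq\av{M|M|^2},\qquad\Re(1-\tau)=2q^2\kappa.
\end{equation}
So $\Re(1-\tau)\ge c$ in both cases.

\begin{proof}[Proof of (b) and (c)]
We evaluate the three integrals in \eqref{eq:exact} in turn.

\emph{Step 1: the integral over $z_1,z_2$.} Let $F(z)=e^{Nz^2/2}\det(A-z)$, so that $|F|=e^{N\psi}$. We claim that for $z=p+i\eta$ with $\eta\neq0$,
\begin{equation}\label{eq:dom}
|F(z)|\big(1+\|(A-z)^{-1}\|\big)\le C\exp\big(N\Psi-cN(|\eta|-q)^2\big).
\end{equation}
In case (c), $\|(A-z)^{-1}\|\le\delta^{-1}$, and $\psi$ is concave in $\eta^2$ with slope $(\tau-1)/2$ at $0$. This gives \eqref{eq:dom}. In case (b), the second derivative of $\psi$ in $\eta^2$ is $-\frac12\av{|A-z|^{-4}}\le-c$ for $|\eta|\le2$. Together with \eqref{eq:far}, this gives $\psi(z)\le\Psi-c(|\eta|-q)^2$ for all $\eta$, and hence \eqref{eq:dom} for $|\eta|\ge\eta_0$, for any fixed $\eta_0>0$. Both $|\det(A-z)|$ and $|\det(A-z)|\,\|(A-z)^{-1}\|$ are nondecreasing in $|\eta|$. So for $|\eta|\le\eta_0$, the left side of \eqref{eq:dom} is at most $e^{N\eta_0^2/2}$ times its value at $\eta_0$. Taking $\eta_0$ small proves the claim.

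Near the saddle point,
\[
F(m+i\epsilon)=F(m)\exp\big(-N(1-\tau)\epsilon^2/2+O(N|\epsilon|^3)\big),\qquad F(\bar z)=\overline{F(z)}.
\]
Put $\varpi=(1+s^2)(w+1/N)$. For $\|\xi\|<1$ we have $|R|\le C\varpi\prod_k(1+|z_k|)(1+\|(A-z_k)^{-1}\|)$. The gradient of $R$ is $O(\varpi)$ when each $z_k$ is near $m$ or $\bar m$. Laplace's method, with the domination \eqref{eq:dom}, gives uniformly in $s$ and $\xi$
\begin{equation}\label{eq:step1}
\Phi(s,\xi)=\Gamma_Ne^{2N\Psi}\big[R(m,\bar m)+o(1)\varpi\big],\qquad
\Gamma_N=\begin{cases}\dfrac{8N^2q^4}{3|1-\tau|}&\text{in case (b)},\\[3mm](1-\tau)^{-3}&\text{in case (c)}.\end{cases}
\end{equation}
Indeed, in case (b) each of the points $(m,\bar m)$ and $(\bar m,m)$ contributes $\frac{N^3}{24\pi}(2q)^4\frac{2\pi}{N|1-\tau|}$ to $\Gamma_N$. The contributions of $(m,m)$ and $(\bar m,\bar m)$ are smaller by a factor $N^{-2}$, because of the weight $(z_1-z_2)^4$. In case (c) the only saddle point is $(m,m)$, and $\Gamma_N$ is obtained by rescaling $\eta_1,\eta_2$ by $\sqrt{1-\tau}$ in $\cE[1]=1$.

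\emph{Step 2: the integral over $s$.} In a fixed neighborhood of $p$, the functions $\eta(s)$ and $L(s)$ are smooth with bounded derivatives. This follows from the implicit function theorem in case (b), and from $\eta(s)=0$ in case (c). At $m$ we have $\partial_s^2\psi=-\partial_\eta^2\psi=\Re(1-\tau)$ and $\partial_s\partial_\eta\psi=-\Im(1-\tau)$. Therefore $L''(p)=|1-\tau|^2/(2q^2\kappa)$ in case (b), and $L''(p)=1-\tau$ in case (c). Since $L$ is convex, the region $|s-p|>N^{-1/3}$ contributes $O(e^{N\Psi-cN^{1/3}})$ to \eqref{eq:exact}. Moreover,
\begin{equation}\label{eq:step2}
\sqrt{\frac N{2\pi}}\int_{|s-p|\le N^{-1/3}}e^{-NL(s)}\dd s=(1+o(1))\,L''(p)^{-1/2}e^{-N\Psi}.
\end{equation}

\emph{Step 3: the expectation over $\xi$.} Let $|s-p|\le N^{-1/3}$, so that $\|M_s-M\|=O(N^{-1/3})$. Apply Bernstein's inequality in an eigenbasis of $A$. Outside an event of probability $O(e^{-cN^{1/3}})$,
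\[
\|\xi\|^2=\av{|M|^2}+O(N^{-1/3}),\qquad\xi^\T M\xi=\av{M|M|^2}+O(N^{-1/3}).
\]
The exceptional event is negligible, since $R(m,\bar m)$ and $\varpi$ are bounded on $\{w>0\}$.

In case (c) we get $w=1-\tau+o(1)$ and $R(m,m)=(1-\tau)^3+o(1)$. Combining this with \eqref{eq:step1} and \eqref{eq:step2} proves (c).

In case (b), the factor $e^{-N\eta(s)^2w/2}$ allows us to restrict to $0<w\le N^{-2/3}$. There, by \eqref{eq:tau},
\[
R(m,\bar m)=(1+o(1))\frac{|1-\tau|^2}{4q^2}\Big(q^2w+\frac1N\Big),
\]
and this absorbs the error $o(1)\varpi$ in \eqref{eq:step1}. The variable $\|\xi\|^2$ is an average of $N$ independent $\chi_1^2$ variables with weights in $[c,C]$. Its mean is exactly $1$ by Lemma \ref{le:saddle}(i), and its variance is $(2\kappa+o(1))/N$. The characteristic function of $\sqrt Nw$ at $x$ is bounded in modulus by $(1+cx^2/N)^{-N/4}$. By Fourier inversion, the density of $w$ is $(1+o(1))\sqrt{N/(4\pi\kappa)}$ on $[0,N^{-2/3}]$. Finally,
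\[
\int_0^\infty\Big(q^2w+\frac1N\Big)e^{-Nq^2w/2}\dd w=\frac6{N^2q^2}.
\]
Multiplying the factors from the three steps, we obtain
\[
e^{-N\Psi}\cZ(A)\sim\frac{8N^2q^4}{3|1-\tau|}\cdot\frac{q\sqrt{2\kappa}}{|1-\tau|}\cdot\frac{|1-\tau|^2}{4q^2}\cdot\sqrt{\frac N{4\pi\kappa}}\cdot\frac6{N^2q^2}=\sqrt{\frac{8N}\pi}\;q.\qedhere
\]
\end{proof}

\section{The conditional Hessian and proofs of Theorems \ref{th:total} and \ref{th:general}}\label{se:cond}

Regularity is stable under small perturbations. Indeed, if $A$ is $\delta$-regular, then $z-\av{(A-z)^{-1}}$ is analytic and bounded on a fixed disc around $m$, and its derivative $1-\tau$ at $m$ is bounded away from zero. A small analytic perturbation of this function therefore has a unique zero near $m$. In case (b) that zero has positive imaginary part, which forces equality in the last condition of \eqref{eq:m}. In case (c) it is real by symmetry, and that condition stays strict.

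In particular, for real $y$ with $|y|\le c$, the matrix $A+y$ is $\delta/2$-regular of the same type as $A$. Differentiating \eqref{eq:m} gives
\begin{equation}\label{eq:deriv}
\partial_y\Psi(A+y)=\Re m,\qquad\partial_y^2\Psi(A+y)=-\Re\frac\tau{1-\tau},
\end{equation}
where $m$ and $\tau$ are evaluated at $A+y$.

\begin{lemma}\label{le:ratio}
Uniformly over $\delta$-regular $A$, unit vectors $e$ and bounded $\theta\in\R$,
\[
\cZ(A+\theta ee^\T)=\big(|1+\theta\,e^\T Me|+o(1)\big)\cZ(A).
\]
\end{lemma}

\begin{proof}
It is enough to consider sequences along which $e^\T Me$ converges, say to $\omega$. Fix $\theta$ with $1+\theta\omega\ne0$, and let $A'=A+\theta ee^\T$. The ratio
\[
\det(A'-z)/\det(A-z)=1+\theta e^\T(A-z)^{-1}e
\]
is bounded away from zero on a fixed disc around $m$. On that disc, $(A'-z)^{-1}-(A-z)^{-1}$ has rank at most one and bounded norm. Hence $m'=m(A')=m+O(1/N)$, and $A'$ is $\delta'$-regular of the same type as $A$ for some $\delta'>0$. Its parameters $q$ and $\tau$ differ from those of $A$ by $O(1/N)$. Since $m$ is a critical point of $\psi$,
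\[
N\Psi(A')=N\psi(m')+\log|1+\theta e^\T(A-m')^{-1}e|=N\Psi(A)+\log|1+\theta\omega|+o(1).
\]
By Theorem \ref{th:det}, $\cZ(A+\theta ee^\T)/\cZ(A)\to|1+\theta\omega|$ for all but at most one $\theta$. These are convex functions of $\theta$, so the convergence is locally uniform on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
\emph{Step 1: conditioning.} By \cite[Lemma A.1]{AZ}, the gradient $\nabla X_N(x)$ has covariance $D'(0)I$ and is independent of $\nabla^2X_N(x)$. Moreover,
\begin{gather*}
\operatorname{Cov}(X_N,\nabla X_N)=D'(r)x,\qquad\operatorname{Cov}(X_N,\nabla^2X_N)=2rD''(r)ee^\T+D'(r)-D'(0),\\
\operatorname{Cov}(\partial_{ij}X_N,\partial_{kl}X_N)=J^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N.
\end{gather*}
It follows that
\[
Y=\frac1{N\sqrt\Delta}\Big(X_N(x)-\frac{D'(r)}{D'(0)}\,x\cdot\nabla X_N(x)\Big)
\]
has variance $1/N$, and that $(Y,\nabla^2X_N(x))$ is independent of $\nabla X_N(x)$. When $\nabla H_N(x)=0$, the condition $H_N(x)=Nu$ reads $Y=v$. Comparing covariances, we may write
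\[
\nabla^2H_N(x)/J=A+W+y,\qquad Y=by+\frac a2\,e^\T We+\gamma y',
\]
where $y,y'\sim\mathcal N(0,1/N)$ and $W$ are independent. The Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW} now gives \eqref{eq:K} with
\begin{equation}\label{eq:P}
P_N=e^{-N(\phi_*+v^2/2)}\,\E\big[|\det(A+W+y)|\,\big|\,Y=v\big].
\end{equation}
From here on we use only that $b^2\le\frac12$ and $\gamma>0$.

Let $\sigma^2=1-b^2$. Given $Y=v$, we have $y\sim\mathcal N(bv,\sigma^2/N)$. Given also $y$, the entry $e^\T We$ has mean
\[
\theta(y)=a(v-by)/\sigma^2
\]
and variance $(\gamma/\sigma)^2\cdot2/N$, while the other entries of $W$ are unaffected. Let $\cZ^\circ(y)$ be the corresponding conditional mean of $|\det(A+W+y)|$. It differs from $\cZ^\bullet(y):=\cZ(A+y+\theta(y)ee^\T)$ only through the reduced variance of one entry. We claim that
\begin{equation}\label{eq:compare}
\gamma\cZ^\bullet(y)\le\cZ^\circ(y)\le\cZ^\bullet(y)\le\cZ^\circ(y)+\frac C{\sqrt N}\big[\cZ(A+y+ee^\T)+\cZ(A+y)\big].
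\end{equation}
The first two inequalities hold because $\epsilon\,\E|h+\mathsf g|\le\E|h+\epsilon\mathsf g|\le\E|h+\mathsf g|$ for $h\in\R$ and $0\le\epsilon\le1$. The third holds because the slope of $\det H$ in the entry $e^\T He$ is $\det(H+ee^\T)-\det H$.

\emph{Step 2: the optimal shift.} The maximum over $q$ in \eqref{eq:phi} equals $L_A(-b\lambda)+\sigma^2\lambda^2/2-\lambda v$. By Lemma \ref{le:saddle}, this is a strongly convex $C^1$ function of $\lambda$. So the optimal pair $(\lambda,q)$ is unique, and it satisfies
\begin{equation}\label{eq:stat}
\lambda+b\Re m=v,\qquad\Im m=q,\qquad\av{|M|^2}\le1.
\end{equation}
Put $y_*=b\lambda+\Re m=bv+\sigma^2\Re m$. Then $A+y_*-m=A+b\lambda-iq$. Thus the quantities $m,q,M,\tau$ of Theorem \ref{th:general} are those of Theorem \ref{th:det} for the matrix $A+y_*$. Define
\[
\chi(y)=\Psi(A+y)-\frac{(y-bv)^2}{2\sigma^2}.
\]
By Lemma \ref{le:saddle}(iv), applied at $A+y_*$, the function $\chi$ is concave and maximal at $y_*$. From \eqref{eq:stat} we get $\chi(y_*)=\phi_*+v^2/2$ and $\theta(y_*)=a\lambda$. Therefore
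\begin{equation}\label{eq:Pint}
P_N=\sqrt{\frac N{2\pi\sigma^2}}\int_\R e^{N[\chi(y)-\chi(y_*)]}\,e^{-N\Psi(A+y)}\cZ^\circ(y)\dd y.
\end{equation}

\emph{Step 3: proof of (a).} By \eqref{eq:compare}, \eqref{eq:rank1} and Theorem \ref{th:det}(a),
\begin{equation}\label{eq:poly}
\frac{c\,\gamma N^{-5/2}}{(1+|\theta(y)|)(1+\|A+y\|)^2}\le e^{-N\Psi(A+y)}\cZ^\circ(y)\le CN^2(1+|\theta(y)|).
\end{equation}
Here $|\theta(y)|\le C(|v|+|y-bv|)$. The Lipschitz bound of Lemma \ref{le:saddle}(iv) gives
\[
\chi(y)-\chi(y_*)\le\min\{0,\ |y-bv|-(y-bv)^2/2\},
\]
and the upper bound follows. For the lower bound, restrict \eqref{eq:Pint} to $|y-y_*|\le1/N$. On this interval $|y-bv|\le2$, so $\chi(y)\ge\chi(y_*)-C/N$.

\emph{Step 4: proof of (b) and (c).} For $y$ in a fixed neighborhood of $y_*$, the matrix $A+y$ is $\delta'$-regular for some $\delta'=\delta'(\delta)>0$. By \eqref{eq:deriv} and $|\tau|\le1$,
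\[
-\sigma^2\chi''(y_*)=\Re\frac{1-b^2\tau}{1-\tau}=b^2+\sigma^2\Re\frac1{1-\tau}\ge\frac12.
\]
By concavity and \eqref{eq:poly}, the region $|y-y_*|>N^{-1/3}$ contributes $O(e^{-cN^{1/3}})$ to \eqref{eq:Pint}. On the remaining interval, \eqref{eq:compare} and Lemma \ref{le:ratio} give
\begin{equation}\label{eq:local}
\cZ^\circ(y)=\big(|1+a\lambda\,e^\T Me|+o(1)\big)\cZ(A+y).
\end{equation}
Insert Theorem \ref{th:det}(b) or (c), and apply Laplace's method, which contributes $(-\sigma^2\chi''(y_*))^{-1/2}$. This gives the stated formulas. In case (b) the error is multiplicative, because
\[
|1+a\lambda\,e^\T Me|\ge\frac{\Im (e^\T Me)}{|e^\T Me|}\ge c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:total}]
With no condition on the critical value, the Kac--Rice formula reads
\[
\E\Crt_N(\R,B_N)=\int_{B_N}\frac{e^{-\|\nabla V_N(x)\|^2/(2D'(0))}}{(2\pi D'(0))^{N/2}}\,\det\nabla^2V_N(x)\;\frac{\E|\det(A(x)+W+y)|}{\det A(x)}\dd x.
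\]
The last numerator is $e^{N\phi_*}P_N$, with $P_N$ as in \eqref{eq:P} for $a=b=v=0$. In this case $\lambda=0$, and the preceding proof applies. Under (a) we have $q=0$, $e^{N\phi_*}=\det A$ and $P_N=1+o(1)$ uniformly in $x$. Under (b) we have $1\ge\av{A^{-2}}/(1+q^2\delta^{-2})$, so $q\ge c$ and Theorem \ref{th:general}(b) gives $P_N$. Since $\nabla V_N$ is a diffeomorphism of $\R^N$, the other factors integrate to $\mathsf p_N$.
\end{proof}

\section{Proof of Theorem \ref{th:shell}}\label{se:shell}

Now $A=\mu/J$ is a scalar. Put $t=\mu/J+b\lambda$. Lemma \ref{le:saddle}(i) gives $q=\sqrt{(1-t^2)_+}$ and $m=1/(t-iq)$. By \eqref{eq:stat}, $t+b^2\Re m=\beta$, and \eqref{eq:explicit} follows. The matrix $A+y_*=t+\Re m$ sits at the edge of the semicircle law exactly when $|t|=1$. We treat this case first.

\subsection{The spectral edge}

\begin{lemma}\label{le:edge}
If $y_N\to\pm2$, then $\cZ(y_N+\theta ee^\T)/\cZ(y_N)\to|1\pm\theta|$ locally uniformly in $\theta$.
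\end{lemma}

\begin{proof}
By symmetry we may assume that $y=y_N\to2$. Use Lemma \ref{le:border} with $d=N-1$, $A=y$ and $k=2$, and write $h=y+\Theta$. By the Schur complement formula,
\[
\cZ(y+\theta ee^\T)=\E|\det(y+W_{N-1})|\cdot\hat\E|\theta-\Theta|,
\]
where $\hat\E$ is expectation under the law biased by $|\det(y+W_{N-1})|$. It suffices to show that $\hat\E|\Theta+1|\to0$.

In the present case, $\varphi(h,\xi)$ is proportional to $\exp(-\frac N4(y+\Theta w)^2-\frac N2\Theta^2w(1-w))$. Also, $B_{h,\xi}-y$ is $\Theta(1-w)$ times a rank one projection. Pass to polar coordinates in $\xi$, and substitute $\vartheta=\Theta(1-w)$ and $\ell=w/(1-w)$. We find that $\Theta$ has the law of $\vartheta(1+\ell)$, where $(\vartheta,\ell)\in\R\times(0,\infty)$ has density proportional to
\begin{equation}\label{eq:edge}
Q(\vartheta)\,\frac{\ell^{3/2}}{1+\ell}\,e^{-NU_y/2},\qquad U_y=\log(1+\ell)+\ell\Big(1+\frac\ell2\Big)\vartheta^2+y\ell\vartheta.
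\end{equation}
Here $Q(\vartheta)$, a multiple of $\E\det(B_{h,\xi}+W_{N-1})^2$, is a nonnegative quadratic polynomial. We normalize it so that its largest coefficient has modulus one.

Fix $\delta\in(0,1)$, and let $\Omega$ be the complement of the box $\{\ell\le\delta,\ |\vartheta+1|\le\delta\}$. We have
\[
U_0\ge2|\vartheta|\sqrt{\ell(1+\ell/2)\log(1+\ell)}\ge2\ell|\vartheta|,\qquad U_0\ge(1-\ell/2)\,\ell\,(1+\vartheta^2).
\]
The ratio $(1+\ell/2)\log(1+\ell)/\ell$ exceeds $1$, and is bounded away from $1$ when $\ell$ is bounded away from $0$. Use the first bound for such $\ell$, and the second for small $\ell$. This shows that $U_2\ge c_\delta U_0$ on $\Omega$. Hence $U_y\ge\frac12c_\delta U_0$ on $\Omega$ if $|y-2|\le\epsilon\le c_\delta$. The integral of $|\Theta+1|$ against \eqref{eq:edge} over $\Omega$ is then at most
\begin{multline*}
\iint(1+|\vartheta|)^3\ell^{3/2}(1+\ell)^{-cN}e^{-cN\ell\vartheta^2}\dd\vartheta\dd\ell\\
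\le C\int_0^\infty\ell^{3/2}\big[(N\ell)^{-1/2}+(N\ell)^{-2}\big](1+\ell)^{-cN}\dd\ell\le C_\delta N^{-5/2}.
\end{multline*}

Next consider the region $|\vartheta+1|\le\sqrt\epsilon$, $\ell\le1/(N\epsilon)$. For large $N$, on this region,
\[
NU_y\le N\ell\big[(1+\vartheta)^2+\epsilon|\vartheta|+\ell\vartheta^2/2\big]\le C.
\]
By equivalence of norms on quadratic polynomials, $\int_{|\vartheta+1|\le\sqrt\epsilon}Q\ge c\epsilon^{3/2}$. So the total mass of \eqref{eq:edge} is at least $c(N\epsilon)^{-5/2}\epsilon^{3/2}=cN^{-5/2}/\epsilon$. Since $|\Theta+1|\le3\delta$ off $\Omega$, we obtain $\limsup\hat\E|\Theta+1|\le3\delta+C_\delta\epsilon$. Let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{pr:unif}
Uniformly for $(\rho,u)$ in compact subsets of $(0,\infty)\times\R$,
\[
P_N=\big(|1+a\lambda m|+o(1)\big)\Pi_N.
\]
Moreover, \eqref{eq:Pi} holds.
\end{proposition}

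\begin{proof}
The factor $\Pi_N$ is the value of \eqref{eq:Pint} for $a=0$, in which case $\cZ^\circ(y)=\cZ(A+y)$. In particular $\Pi_N\ge cN^{-3}$. For a scalar $y$, the derivative $\Psi'(y)=\Re m(y)$ is continuous, equals $y/2$ on $[-2,2]$, and is decreasing on each half line outside this interval. Therefore $\chi(y)\le\chi(y_*)-(y-y_*)^2/4$, and we may restrict both integrals to $|y-y_*|\le N^{-1/3}$.

Consider any convergent sequence of points $(\rho,u)$. If the limit has $|t|\ne1$, then \eqref{eq:local} holds by Lemma \ref{le:ratio}. If it has $|t|=1$, then \eqref{eq:local} holds by \eqref{eq:compare} and Lemma \ref{le:edge}. Since $e^\T Me=m$, the first claim follows.

The first and third lines of \eqref{eq:Pi} are Theorem \ref{th:general}(b) and (c) with $a=0$. For the second, let $\varrho_N$ be the density of the mean empirical spectral measure of $W_{N+1}$. The joint eigenvalue density gives Fyodorov's identity \cite{Fy04}
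\[
\cZ(y)=2^{3/2}(2/N)^{(N+1)/2}\,\Gamma\big(\tfrac{N+3}2\big)\,e^{Ny^2/4}\varrho_N(y).
\]
By Stirling's formula, the constant is $(1+o(1))\sqrt{8\pi N}e^{-N/2}$. Completing the square, we get
\begin{equation}\label{eq:Pirho}
\Pi_N=(1+o(1))\,4\sqrt{\frac{\pi N}{1+b^2}}\;e^{N\iota}\,\E\varrho_N\Big(\frac{2\beta}{1+b^2}+\sqrt{\frac2N}\,\varsigma\,\mathsf g\Big),
\end{equation}
where $\iota=\frac{\beta^2}{2(1+b^2)}-\frac{1+v^2}2-\phi_*$. Let $|\beta|=(1+b^2)(1-\zeta/\sqrt N)$ with $\zeta$ bounded. A Taylor expansion of \eqref{eq:explicit} gives $N\iota=\min(\zeta,0)^2/\varsigma^2+o(1)$. By eigenvalue rigidity \cite{EYY}, the distribution functions of $\varrho_N$ and of the semicircle law differ by $O(N^{-9/10})$ uniformly. After an integration by parts, replacing $\varrho_N$ by the semicircle density changes the expectation in \eqref{eq:Pirho} by $O(N^{-2/5})$. That expectation is therefore $(1+o(1))\pi^{-1}N^{-1/4}\E(2\zeta+\sqrt2\varsigma\mathsf g)_+^{1/2}$.
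\end{proof}

\subsection{Exponential tightness and conclusion}

\begin{proof}[Proof of Theorem \ref{th:shell}]
Constants may now depend on $\mu$, $D$ and $F$. Integrate \eqref{eq:K} in spherical coordinates. By Stirling's formula,
\begin{equation}\label{eq:radial}
\E\Crt_N(E,B_N(R_1,R_2))=(1+o(1))\frac N{\pi\sqrt2}\iint_F\frac{P_N}{\rho\sqrt\Delta}\,e^{N\Sigma}\dd u\dd\rho.
\end{equation}
Choosing $\lambda=v$ in \eqref{eq:phi} gives $\phi_*\le\log(1+|\beta|)-v^2/2$. Hence
\[
\Sigma\le C+\log\rho-\frac{\mu^2\rho^2}{2D'(0)}-\frac{v^2}4.
\]
Since $|\mu|+1/R_2>0$, the sets $F_\epsilon=\bar F\cap\{\Sigma\ge\Sigma_*-\epsilon\}$ are compact subsets of $(0,\infty)\times\R$. Since $\mathrm du=\sqrt\Delta\,\mathrm dv$, the function $(1+|v|)e^\Sigma/(\rho\sqrt\Delta)$ is integrable on $F$. By Theorem \ref{th:general}(a), both $P_N$ and $|1+a\lambda m|\Pi_N$ are at most $CN^{5/2}(1+|v|)^2$, and the extra power of $1+|v|$ does not affect integrability. It follows that $F\setminus F_\epsilon$ contributes $O(N^4e^{N(\Sigma_*-\epsilon)})$ to \eqref{eq:radial} and to the right side of \eqref{eq:main}.

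On compact sets, $cN^{-3}\le P_N\le CN^{5/2}$, and $\Sigma$ is Lipschitz. This proves the first statement of (b). If $E$ is a finite union of intervals, then $F$ contains a square of side $1/N$ within distance $C/N$ of a maximizer. This gives the error $O(\log N)$.

Suppose that $1+a\lambda m\ne0$ at every maximizer. By continuity, $|1+a\lambda m|\ge c$ on $F_\epsilon$ for small $\epsilon$. Proposition \ref{pr:unif} then turns \eqref{eq:radial} into \eqref{eq:main}.

It remains to locate the zeros of $1+a\lambda m$. At such a zero, $\lambda\neq0$ and $m$ is real, so $|t|\ge1$ and $t+a\lambda=0$. Together with $t=\mu/J+b\lambda$, this gives $\mu/J=(1+b/a)t$. Because $|D''|$ is strictly decreasing,
\[
\frac ba=\frac{D'(0)-D'(r)}{2r|D''(r)|}>\frac12.
\]
Hence $|\mu|>\frac32J$. Moreover, the minimum in \eqref{eq:phi} is not attained at $\lambda=0$, so $\phi_*<\log(|\mu|/J)$. The sum of the other terms of $\Sigma$ is at most $\log(J/|\mu|)$ for every $\rho$. Thus $\Sigma<0$ at every zero of $1+a\lambda m$, which completes the proof of (a).
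\end{proof}

We close with two cases in which the integral in \eqref{eq:main} can be evaluated.

\begin{example}\label{ex}
Let $E=(-\infty,u_0)$, and note that $\partial_u\Sigma=-\lambda/\sqrt\Delta$. Suppose that $\Sigma$ has a unique maximizer $(\rho_*,u_0)$ in $\bar F$, that $R_1<\rho_*<R_2$, and that $\lambda\ne0$ and $\partial_\rho^2\Sigma<0$ there. With all quantities evaluated at this point, Laplace's method gives
\[
\frac{\E\Crt_N(E,B_N(R_1,R_2))}{e^{N\Sigma_*}}\sim\begin{cases}
\dfrac4{\pi\rho_*|\lambda|}\sqrt{\dfrac{(1-t^2)(1+2a\lambda t+a^2\lambda^2)}{(1+b^2)\,|\partial_\rho^2\Sigma|}},&|t|<1,\\[5mm]
\dfrac{|t+a\lambda|}{\rho_*|\lambda|\sqrt{\pi N(t^2-b^2)\,|\partial_\rho^2\Sigma|}},&|t|>1,\ t+a\lambda\ne0.
\end{cases}
\]

Now take $E=\R$, $R_1=0$, $R_2=\infty$ and $0<|\mu|<J$. The maximizer has $\lambda=0$, $t=\mu/J$ and $\rho_*=\sqrt{D'(0)}/|\mu|$. The integrals over $v$ and $\rho$ contribute $\sqrt{2\pi(1+b^2)/N}$ and $\rho_*\sqrt{\pi/N}$. The dependence on $b$ cancels, and
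\[
\E\Crt_N(\R,\R^N)\sim4\sqrt{\frac N\pi\Big(1-\frac{\mu^2}{J^2}\Big)}\,\exp\Big(N\Big[\frac{\mu^2}{2J^2}-\frac12-\log\frac{|\mu|}J\Big]\Big).
\]
This agrees with Theorem \ref{th:total}(b), and with the formula for isotropic fields in \cite{Fy15}.
\end{example}

\appendix
\section{Auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{le:dual}]
Let $x_1,\dots,x_d$ be the eigenvalues of $B$. On symmetric polynomials in the eigenvalues, adding $W_d$ and averaging acts as $e^{\mathcal L/N}$, where $\mathcal L$ is Dyson's operator
\[
\mathcal L=\sum_j\partial_{x_j}^2+\sum_{j<l}\frac{\partial_{x_j}-\partial_{x_l}}{x_j-x_l}.
\]
Take $p=0$ in \eqref{eq:cE}. Under the resulting probability measure, $(\eta_1+\eta_2)/\sqrt2$ has law $\mathcal N(0,1/N)$, and $|\eta_1-\eta_2|/\sqrt2$ is the norm of an independent $\mathcal N(0,I_5/N)$ vector. So for symmetric $P$, $\cE[P]$ is the value at $\eta=0$ of $e^{\mathcal L'/N}P(i\eta_1,i\eta_2)$, where
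\[
\mathcal L'=\frac12\big(\partial_{\eta_1}^2+\partial_{\eta_2}^2\big)+2\,\frac{\partial_{\eta_1}-\partial_{\eta_2}}{\eta_1-\eta_2}.
\]
Let $f=\prod_{j,k}(x_j-i\eta_k)$ and $g_{jk}=(x_j-i\eta_k)^{-1}$. Direct differentiation gives
\[
\frac{\mathcal Lf}f=2\sum_jg_{j1}g_{j2}-\sum_{k=1}^2\sum_{j<l}g_{jk}g_{lk}=\frac{\mathcal L'f}f.
\]
The two operators commute and lower the degree, so $e^{\mathcal L/N}f=e^{\mathcal L'/N}f$. Setting $\eta=0$ proves the lemma.
\end{proof}

The inequality $\gamma>0$ below is the dimension free nondegeneracy condition of \cite{XYZ}. We include a proof for completeness.

\begin{lemma}\label{le:gamma}
For every $r>0$ we have $\Delta>0$, $b^2\le\frac12$ and $b^2+a^2/2<1$.
\end{lemma}

\begin{proof}
Write $s=r\ell$ in \eqref{eq:D}, and note that $J^2=2\int\ell^2\dd\nu>0$. The Cauchy--Schwarz inequality gives $D'(r)^2\le D'(0)(c_0+\int\ell e^{-2s}\dd\nu)$. This and two more applications of the same inequality yield
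\[
\Delta\ge\int(1-e^{-s}-se^{-2s})\dd\nu,\qquad b^2\Delta\le\frac12\int(1-e^{-s})^2\dd\nu,\qquad\frac{a^2}2\Delta\le\int s^2e^{-2s}\dd\nu.
\]
The first integrand exceeds $(1-e^{-s})^2$, because $e^s>1+s$. It also exceeds $\frac12(1-e^{-s})^2+s^2e^{-2s}$, because $e^{2s}>1+2s+2s^2$. The three claims follow.
\end{proof}

\end{document}
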